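\documentclass[a4paper,UKenglish,thm-restate]{lipics-v2021}
\usepackage{amsmath,amsthm,amsfonts}

\newcommand{\Obj}{\mathrm{Obj}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}

\title{Hardness of Speed Scaling for Flow Time plus Energy: One Short Reduction}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Hardness of Speed Scaling for Flow Time plus Energy}
\authorrunning{Claude}
\Copyright{Claude}
\nolinenumbers

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of minimizing total (weighted) flow time plus energy on
one speed-scalable processor. Antoniadis, Graafsma, Hoeksma and Vlasiou recently
proved it \NP-hard when all weights are one, and also when all sizes are one.
They use two separate reductions, each built on an earlier hardness proof for
the problem with an energy budget.

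We derive both results from a single direct reduction from \textsc{SubsetSum}.
It turns $m$ numbers into $2m+2$ jobs, and a few linear inequalities determine
the optimal value exactly. The hardness holds on one fixed two-speed processor.
It carries over to continuous speeds, to energy budgets, and to the setting in
which an optimal priority ordering is supplied.
\end{abstract}

\section{Introduction}

A processor that can change its speed trades energy against responsiveness:
running faster shortens the time that jobs wait, but costs more energy per unit
of work. In the standard model of this trade-off, preemptable jobs arrive over
time, each with a size and a weight. The scheduler chooses a job and a speed at
every moment, and pays the total weighted flow time plus the energy used.

We name problem variants as Barcelo et al.~\cite{BKNPS} do. The prefix FE stands
for flow plus energy, and B for flow under an energy budget. The next four
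letters indicate integral flow~(I), discrete or continuous speeds (D or C),
weighted or unweighted jobs (W or U), and arbitrary or unit sizes (A or U).

Albers and Fujiwara~\cite{AF} introduced the flow-plus-energy objective and gave
an efficient algorithm for jobs of unit size and unit weight. If both sizes and
weights are arbitrary, one speed is enough for \NP-hardness~\cite{LLLR}. For the
two cases in between, Barcelo et al.~\cite{BKNPS} proved the budget variants
B-IDUA and B-IDWU \NP-hard and left FE-IDUA and FE-IDWU open. Antoniadis et
al.~\cite{AGHV} answered both questions, and theirs are the only proofs we are
aware of. They first develop local optimality conditions, based on the
\emph{affection} of a job. With these they show that suitable extra jobs force
an optimal schedule to respect a budget. For FE-IDUA this gives a reduction from
B-IDUA. For FE-IDWU they need a second construction, together with a
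quantitative gap in the earlier reduction to B-IDWU.

\paragraph*{Our contribution}

In Section~\ref{sec:hardness} we give one proof of the two hardness theorems
of~\cite{AGHV}, in the following slightly stronger form.

\begin{restatable}{theorem}{UAhard}\label{thm:UA}
On the processor with speeds $1,2$ and power consumptions $1,5$, the problem
FE-IDUA is \NP-hard.
\end{restatable}

\begin{restatable}{theorem}{WUhard}\label{thm:WU}
On the processor with speeds $1,2$ and power consumptions $1,5$, the problem
FE-IDWU is \NP-hard.
\end{restatable}

The only outside result we use is the \NP-hardness of
\textsc{SubsetSum}~\cite{Karp}. Each number $a_i$ becomes a package of two jobs
that can be run in two natural ways. One of these takes $a_i$ more time and has
$\lambda a_i$ more weighted flow, where $\lambda$ does not depend on~$i$. We add
two jobs of weight $\eps$. Time spent on the packages delays only one of them
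until a target is reached, and both of them afterwards. Finally, we choose the
processor so that each additional unit of processing time saves
$\lambda+\frac32\eps$ energy. As a function of the time spent on the packages,
the objective then has slope $-\eps/2$ below the target and $+\eps/2$ above it,
so the best choice is a subset whose sum is closest to the target. Two lemmas
show that no other schedule does better. They hold for arbitrary schedules, so
we need neither optimality conditions nor exchange arguments.

Two ingredients are borrowed. Encoding numbers by job packages is due to Barcelo
et al.~\cite{BKNPS}, and our unweighted package is theirs with a different ratio
of sizes. Coupling the packages through background work that runs into jobs
released later is due to Antoniadis et al.~\cite{AGHV}, and our parameter
$\Delta$ is their \emph{shrinking energy}. What we add is the balance of
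parameters described above and the Lagrangian-style lower bound that it permits.
Because of this balance, two coupling jobs suffice, and the same construction
works for unit sizes.

The smaller construction has two further benefits. The reduction to FE-IDWU
in~\cite{AGHV} (we refer to the arXiv version throughout) creates at least
$99m^8(\max_i a_i)^3$ jobs, and is polynomial because identical jobs are encoded
by their multiplicity. Ours lists every job explicitly. Moreover, we find that
FE-IDWU stays hard when an \emph{optimal} priority ordering is given. For this
variant, \cite{AGHV} treats a prescribed ordering that need not be optimal.

\paragraph*{Further related work}

The algorithmic study of speed scaling began with the deadline model of Yao,
Demers and Shenker~\cite{YDS}. Flow time under an energy budget was first
studied by Pruhs, Uthaisombut and Woeginger~\cite{PUW}. Besides their hardness
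results, Antoniadis et al.~\cite{AGHV} give a linear program that solves the
discrete-speed variants once the order of completions is fixed. We neither use
nor revisit that result.

\section{Formal Problem Description and Notation}

A job $j$ has a \emph{release time} $r_j\ge0$, a size or \emph{volume} $v_j>0$
and a \emph{weight} $w_j>0$, all rational. At each moment the processor either
idles, at no cost, or works on one released job at one of finitely many positive
speeds $s_i$. At speed $s_i$ it processes $s_i$ volume and uses $P_i$ energy per
unit of time. A \emph{schedule} must process the full volume of every job, and
may preempt jobs and change speed freely.

For a given schedule, let $x_j$ be the time spent on job $j$, let $C_j$ be its
completion time, and let $F_j=C_j-r_j\ge x_j$ be its flow time. If $E$ is the
total energy, then the FE variants minimize
\[
  \Obj=\sum_j w_jF_j+E\,.
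\]
In FE-IDUA all $w_j=1$, and in FE-IDWU all $v_j=1$. We write $z^+=\max\{z,0\}$.

We work with processors that have $s_1=1$, $s_2=2$, $P_1=1$ and $P_2=2+\Delta$
for some $\Delta>0$. The processor in our theorems has $\Delta=3$.

\begin{observation}\label{obs:energy}
In any schedule, each job $j$ satisfies $v_j/2\le x_j\le v_j$ and uses energy
$v_j+\Delta(v_j-x_j)$.
\end{observation}
\begin{proof}
If $j$ runs for time $\tau_1$ at speed $1$ and for time $\tau_2$ at speed $2$,
then $x_j=\tau_1+\tau_2$ and $v_j=\tau_1+2\tau_2$. Its energy is
$v_j+\Delta\tau_2$, and $\tau_2=v_j-x_j$.
\end{proof}

\section{Hardness Results}\label{sec:hardness}

An instance of \textsc{SubsetSum} consists of positive integers $a_1,\dots,a_m$
and a target $A$ with $0\le A\le\sum_i a_i$. It is a YES-instance if some
$I\subseteq\{1,\dots,m\}$ has $a(I):=\sum_{i\in I}a_i=A$. We divide all these
numbers by $100\sum_i a_i$. From now on they are rationals with
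\[
  \sum_{i=1}^m a_i=\frac1{100}\,,\qquad\text{and hence}\qquad
  |a(I)-A|\le\frac1{100}\quad\text{for every }I\,.
\]

\subsection{The Construction}

For each $i$ we create a \emph{package} $\J_i$ of two jobs. Its \emph{early} job
has volume $v$ and weight $w$, and is released at a time $t_i$ fixed below. Its
\emph{late} job has volume $v'$ and weight $w'$, and is released at $t_i+d$. The
following table gives these parameters, whose index $i$ we suppress, and two
global parameters $\lambda$ and $\eps$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|ccccc|cc}
 & v & v' & d & w & w' & \lambda & \eps\\ \hline
\text{FE-IDUA} & 3a_i & a_i & \frac32a_i  & 1 & 1      & \frac32 & 1\\
\text{FE-IDWU} & 1    & 1   & \frac12+a_i & 2 & 4+6a_i & 5       & \frac1{50m}
\end{array}
\]
Let $V$ be the total volume of all packages, which is $\frac1{25}$ in the first
row and $2m$ in the second. Both rows satisfy $v/2\le d<v$ and
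\begin{equation}\label{eq:params}
  w\le w'\le\lambda-\tfrac12\,,\qquad w+w'\ge\lambda+\tfrac12\,,\qquad
  \eps\le1\,,\qquad \eps V=\tfrac1{25}\,.
\end{equation}

We single out two ways to run a package from time $t_i$ without idling, and call
them its \emph{modes}.
\begin{itemize}
\item \emph{Sequential.} The early job is processed in time exactly $d$, by
  mixing the two speeds. The late job then runs at speed $1$. This mode has
  length $d+v'$ and weighted flow $wd+w'v'$.
\item \emph{Preemptive.} The early job runs at speed $1$. The late job
  interrupts it upon release and runs at speed $2$. This mode has length
  $v+v'/2$ and weighted flow $w(v+v'/2)+w'v'/2$.
\end{itemize}
Substituting the parameters gives the following pairs (length, weighted flow).
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|cc}
 & \text{sequential} & \text{preemptive}\\ \hline
\text{FE-IDUA} & (\frac52a_i,\ \frac52a_i) & (\frac72a_i,\ 4a_i)\\
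\text{FE-IDWU} & (\frac32+a_i,\ 5+8a_i)    & (\frac32,\ 5+3a_i)
\end{array}
\]
In each row there is a \emph{short} mode, whose length we call $\ell_i$, and a
\emph{long} mode, which has length $\ell_i+a_i$ and $\lambda a_i$ more weighted
flow. Therefore
\[
  c_i:=(\text{weighted flow})-\lambda\cdot(\text{length})
\]
has the same value in both modes. The analysis below is the same for the two
rows.

Let $T=A+\sum_i\ell_i$. We complete the instance as follows.
\begin{itemize}
\item \emph{Jobs.} Package $\J_i$ starts at $t_i=\sum_{k<i}(\ell_k+a_k)$. There
  are two more jobs, each of volume $1$ and weight $\eps$: the
  \emph{filler}~$f$, released at time $0$, and the \emph{guard}~$g$, released at
  time $T+1$.
\item \emph{Processor.} We take $\Delta=\lambda+\frac32\eps$. Note that
  $\Delta\ge2\eps$.
\end{itemize}
The first row yields an instance with unit weights and the second an instance
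with unit sizes. Both can be computed in polynomial time.

\subsection{Hardness of FE-IDUA and FE-IDWU}

Consider any schedule. Let $\chi_i$ be the time spent on $\J_i$, let $\Phi_i$ be
the weighted flow of $\J_i$, and let $t_i+D_i$ be the time at which its last job
completes. Put $\chi=\sum_i\chi_i\le V$ and $y=(1-x_f)+(1-x_g)\ge0$. By
Observation~\ref{obs:energy}, the energy is $V+2+\Delta(V-\chi+y)$. Splitting
$\Delta\chi$ into $\lambda\chi+\frac32\eps\chi$, we obtain
\begin{equation}\label{eq:split}
  \Obj=K+e_0+\sum_{i=1}^m e_i\,,
\end{equation}
where $K=\sum_ic_i+(1+\Delta)V+2+\eps(2-T/2)$ depends only on the instance, and
\begin{align*}
  e_i&=\Phi_i-\lambda\chi_i-c_i\qquad(1\le i\le m)\,,\\
  e_0&=\eps\Bigl(F_f+F_g-2-\chi-\frac{\chi-T}{2}\Bigr)+\Delta y\,.
\end{align*}

We first turn subsets into schedules.

\begin{lemma}\label{lem:upper}
For every $I\subseteq\{1,\dots,m\}$ there is a schedule $\sigma_I$ with
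$\Obj=K+\frac\eps2|a(I)-A|$.
\end{lemma}
\begin{proof}
Run $\J_i$ in its long mode if $i\in I$, and in its short mode otherwise. By the
choice of the $t_i$, the packages do not overlap. We have $e_i=0$ for $i\ge1$,
and $\chi-T=a(I)-A$. In the remaining time run first $f$ and then $g$, at speed
$1$ and as early as possible, so that $y=0$. The gaps between packages have
total length at most $\frac1{100}$, so $f$ completes after all packages. Hence
$F_f=\chi+1$ and $F_g=1+(\chi-T)^+$. Since $z^+-z/2=|z|/2$, this gives
$e_0=\frac\eps2|\chi-T|$.
\end{proof}

For the converse, we show that a package with small $e_i$ has nearly the
processing time and the completion time of one of its modes.

\begin{lemma}\label{lem:package}
For every schedule and every $i\ge1$ there is an $L_i\in\{\ell_i,\ell_i+a_i\}$
with
\[
  L_i-2e_i\;\le\;\chi_i\;\le\;D_i\;\le\;L_i+2e_i\,.
\]
In particular, $e_i\ge0$.
\end{lemma}
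\begin{proof}
Both jobs of $\J_i$ are processed within $[t_i,t_i+D_i]$, so $\chi_i\le D_i$.
Take the mode that completes the two jobs in the same order as the schedule
does. Let $L_i$ be its length and $\Phi^*$ its weighted flow. Put $p=\chi_i-L_i$
and $q=D_i-L_i$, so that $p\le q$. Let $\alpha$ be the weight of the job of
$\J_i$ that completes last, and $\beta$ the weight of the other one. We claim
that
\begin{equation}\label{eq:two}
  \Phi_i-\Phi^*\ge\alpha p\qquad\text{and}\qquad
  \Phi_i-\Phi^*\ge\alpha q+\beta p\,.
\end{equation}
Let $x$ and $x'$ be the times spent on the early and the late job.

Suppose that the early job completes last, so $L_i=v+v'/2$. The early job has
flow time $L_i+q$, and the late job has flow time at least $x'$. Thus
\[
  \Phi_i-\Phi^*\ge wq+w'(x'-v'/2)\,.
\]
As $x'\ge v'/2$, this is at least $wq\ge wp$. As
$x'=\chi_i-x\ge\chi_i-v=v'/2+p$, it is also at least $wq+w'p$.

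Suppose that the late job completes last, so $L_i=d+v'$. The late job has flow
time $D_i-d=v'+q$, and the early job has flow time at least $x=d+v'+p-x'$. Thus
\[
  \Phi_i-\Phi^*\ge w'q+w(p+v'-x')\,.
\]
As $x'$ is at most the flow time $v'+q$, this is at least $(w'-w)q+wp\ge w'p$.
As $x'\le v'$, it is also at least $w'q+wp$. This proves~\eqref{eq:two}.

By the definition of $c_i$ we have $e_i=\Phi_i-\Phi^*-\lambda p$.
From~\eqref{eq:two}, $\beta\le\lambda$ and $p\le q$, we get
\[
  e_i\ge(\lambda-\alpha)(-p)\qquad\text{and}\qquad
  e_i\ge(\alpha+\beta-\lambda)\,q\,.
\]
Both coefficients are at least $\frac12$ by~\eqref{eq:params}, and
$\max\{-p,q\}\ge0$ because $p\le q$. Hence $2e_i\ge\max\{-p,q\}$, as required.
\end{proof}

\begin{lemma}\label{lem:lower}
For every schedule there is an $I\subseteq\{1,\dots,m\}$ with
$\Obj\ge K+\frac\eps2|a(I)-A|$.
\end{lemma}
\begin{proof}
Take the $L_i$ from Lemma~\ref{lem:package}, and let $I=\{i:L_i=\ell_i+a_i\}$
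and $e=\sum_{i\ge1}e_i\ge0$. By~\eqref{eq:split}, we have to show that
$e+e_0\ge\frac\eps2|a(I)-A|$.

Since $F_f+F_g\ge x_f+x_g=2-y$, we always have
$e_0\ge-\frac32\eps\chi\ge-\frac32\eps V=-\frac3{50}$. If $e\ge\frac1{10}$, then
$e+e_0\ge\frac1{25}$ and we are done. So assume that $e<\frac1{10}$. Summing
Lemma~\ref{lem:package} over all packages gives
\begin{equation}\label{eq:close}
  \bigl|(\chi-T)-(a(I)-A)\bigr|\le2e\,,
\end{equation}
and in particular $\chi-T<\frac12$.

The filler completes after all packages. Otherwise, let $\J_i$ be the package
that completes last. Then $t_i+D_i\ge x_f+\chi$. On the other hand,
Lemma~\ref{lem:package} gives
\[
  t_i+D_i\le\sum_{k<i}(\chi_k+2e_k+a_k)+(\chi_i+4e_i)
  \le\chi+4e+\tfrac1{100}<\chi+\tfrac12\,,
\]
which contradicts $x_f\ge\frac12$.

If $g$ completes before $f$, it follows that $F_f\ge\chi+x_f+x_g$, and we also
have $F_g\ge\frac12\ge(\chi-T)^+$. If $g$ completes after $f$, then
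$F_f\ge\chi+x_f$ and
\[
  F_g\ge\max\{x_g,\ \chi+x_f+x_g-(T+1)\}\ge x_g+(\chi-T)^+-y\,.
\]
In both cases $F_f+F_g\ge2+\chi+(\chi-T)^+-2y$. Using $\Delta\ge2\eps$
and~\eqref{eq:close}, we conclude that
\[
  e_0\ge\frac\eps2|\chi-T|+(\Delta-2\eps)y\ge\frac\eps2|a(I)-A|-\eps e\,.
\]
As $\eps\le1$, the lemma follows.
\end{proof}

\UAhard*
\WUhard*
\begin{proof}[Proof of Theorems~\ref{thm:UA} and~\ref{thm:WU}]
By Lemmas~\ref{lem:upper} and~\ref{lem:lower}, the optimal value of the
constructed instance is
\[
  K+\frac\eps2\min_I|a(I)-A|\,.
\]
This is at most $K$ exactly when we started from a YES-instance, and $K$ is
computable in polynomial time. So both problems are \NP-hard.

It remains to fix the processor. For FE-IDUA we already have $\Delta=3$. For
FE-IDWU, multiply all weights by $3/\Delta$ and replace $\Delta$ by $3$. By
Observation~\ref{obs:energy}, this multiplies $\Obj-(V+2)$ by the same positive
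factor for every schedule, so the new instance is equivalent.
\end{proof}

\subsection{Continuous Speeds, Budgets and Fixed Priority Ordering}

We return to the instances as first constructed, without the final rescaling. In
the continuous variants, the speed $u$ ranges over an interval and the power is
a function $P(u)$.

\begin{corollary}
The variants FE-ICUA and FE-ICWU are \NP-hard.
\end{corollary}
\begin{proof}
Let $W$ be the total weight of all jobs. On any interval of speeds that contains
$[0,2]$, take the convex function $P(u)=u+\Delta(u-1)^++W(u-2)^+$. The schedules
$\sigma_I$ keep their objective values, so it suffices to check
Lemma~\ref{lem:lower}.

Given a schedule with speed $u(t)$, let $Z=\int(u(t)-2)^+\,dt$. Wherever $u>2$,
stretch time by the factor $u/2$ and run at speed $2$. No work moves earlier, no
completion is delayed by more than $Z/2$, and the energy drops by at least $WZ$.
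We may therefore assume that $u\le2$.

Now redefine $x_j$ as the integral of $\min\{u(t),1\}$ over the times at which
$j$ is processed. Observation~\ref{obs:energy} remains true, and $j$ occupies
the processor for at least $x_j$ time within $[r_j,C_j]$.
Equation~\eqref{eq:split} and the proofs of Lemmas~\ref{lem:package}
and~\ref{lem:lower} use nothing else about $x_j$.
\end{proof}

The budget results of~\cite{BKNPS}, on which the proofs in~\cite{AGHV} rest, now
follow as a consequence.

\begin{corollary}
The variants B-IDUA and B-IDWU are \NP-hard.
\end{corollary}
\begin{proof}
Take the budget $B=V+2+\Delta(V-T)$. If $a(I)=A$, then $\sigma_I$ has energy $B$
and weighted flow $K-B$. Conversely, a schedule with energy at most $B$ and
weighted flow at most $K-B$ has $\Obj\le K$, so Lemma~\ref{lem:lower} gives an
$I$ with $a(I)=A$.
\end{proof}

A schedule \emph{adheres} to a priority ordering of the jobs if it always
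processes the first job in the ordering that is released and unfinished. The
ordering is \emph{optimal} if some optimal schedule adheres to it.

\begin{corollary}
FE-IDUA and FE-IDWU remain \NP-hard when schedules must adhere to a given
priority ordering, even if that ordering is known to be optimal.
\end{corollary}
\begin{proof}
List $\J_1,\dots,\J_m$, each with its late job before its early job, followed by
$f$ and then $g$. Every $\sigma_I$ adheres to this ordering, because in the
sequential mode the early job completes exactly when the late job is released.
By Lemmas~\ref{lem:upper} and~\ref{lem:lower}, some $\sigma_I$ is optimal. So the
ordering is optimal, and imposing it does not change the optimal value.
\end{proof}

\section{Discussion and Future Work}

For unit weights and for unit sizes, the hardness comes from the same decision:
whether to hurry a job so that it finishes before the next one arrives, or to
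let it be preempted. Two additional jobs are enough to tie these decisions
together.

Like the reductions in~\cite{AGHV,BKNPS}, ours rests on \textsc{SubsetSum} and
shows only weak \NP-hardness. It leaves open whether FE-IDUA and FE-IDWU are
strongly \NP-hard. Also, as in~\cite{AGHV}, the continuous-speed result uses a
piecewise linear power function. It would be interesting to know whether two
modes can be balanced in the same way for a function such as $P(u)=u^3$.

\end{document}
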